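\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\An}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}

\title{Polynomial growth of Robin--Neumann gaps in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick, Wigman and Yesha asked whether the differences $d_n(\sigma)$ between the Robin and Neumann eigenvalues of a planar domain can be unbounded. We show that they can grow like a power of $n$, for every $\sigma>0$, in explicit domains bounded by conics. For a certain confocal quadrilateral they exceed $n^{1/6}/(\log n)^2$ infinitely often, and their mean square is infinite although their mean is finite. For quarter-ellipses with a dense set of eccentricities we obtain the exponent $1/10$. Power growth also occurs when the boundary is real-analytic: for circular annuli satisfying a Diophantine condition, which holds for a residual set of radii, we obtain every exponent below $1/18$.
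\end{abstract}

\maketitle
\tableofcontents

\section{Statement of results}

For a bounded, piecewise smooth domain $\Omega\subset\R^2$ and $\sigma\ge0$, denote by $\lambda_0^\sigma\le\lambda_1^\sigma\le\dots$ the eigenvalues of
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial n}+\sigma u=0\ \text{ on }\partial\Omega .
\]
The Robin--Neumann (RN) gaps are the differences
\[
d_n(\sigma)=\lambda_n^\sigma-\lambda_n^0 .
\]
Rudnick, Wigman and Yesha \cite{RWY} proved that their mean value exists and equals $2\sigma\operatorname{length}(\partial\Omega)/\operatorname{area}(\Omega)$, and that $d_n(\sigma)\ll n^{1/3}$ when the boundary is smooth. They asked whether there is a planar domain on which the gaps are unbounded.

The gaps are bounded for rectangles \cite{RWY,RWrect} and for the equilateral triangle \cite{RWtri}, and Band, Schanz and Sofer \cite{BSS} prove uniform bounds on metric graphs. They are unbounded for the hemisphere \cite{RWhemi}, where the Neumann multiplicities are very large. We know of no planar example in the published literature. Recent numerical work can be found in \cite{BH}.

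We answer the question with explicit domains, and show that the gaps can be as large as a power of $n$. Throughout, $\sigma>0$ is arbitrary and fixed, and implied constants may depend on $\sigma$ and on the domain.

\subsection{A confocal quadrilateral}
Let
\[
\CC=\{x,y>0:\ 3x^2+12y^2>4,\ \ 3x^2+4y^2<12,\ \ 12x^2-4y^2<3\}.
\]
Its sides are a segment of the $y$-axis and three arcs of conics with foci $(\pm1,0)$. All four of its angles are right angles.

\begin{thm}\label{thm:quad}
For the domain $\CC$, all large $N$, and all $T$ with $N^{1/7}\le T\le N^{1/6}/(\log N)^2$,
\[
\#\{n\le N: d_n(\sigma)>T\}\gg \frac N{T^2}.
\]
In particular, $\max_{n\le N}d_n(\sigma)>N^{1/6}/(\log N)^2$ for all large $N$.
\end{thm}

Integrating against $2T\,dT$ shows that the mean value theorem of \cite{RWY} has no analogue for the second moment:

\begin{cor}
For the domain $\CC$ we have $\displaystyle\frac1N\sum_{n\le N}d_n(\sigma)^2\gg\log N$.
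\end{cor}

\subsection{Convex examples}
For a rational number $0<p/q<1/2$, let $\EE$ be one of the four pieces into which the axes cut an ellipse of eccentricity $\cos(\pi p/q)$. An example is $\{x,y>0:\ x^2+2y^2<2\}$.

\begin{thm}\label{thm:ell}
For the quarter-ellipse $\EE$ and all large $N$,
\[
\max_{n\le N}d_n(\sigma)\gg \frac{N^{1/10}}{(\log N)^2}.
\]
\end{thm}

\subsection{Analytic boundary}
Corners are not needed for power growth. Let $\An_r=\{x\in\R^2: r<|x|<1\}$, and write $r=\cos\pi\alpha$ with $0<\alpha<1/2$.

\begin{thm}\label{thm:ann}
Let $w>3$, and assume that infinitely many fractions $p/q$ satisfy
\begin{equation}\label{eq:dioph}
0<p/q-\alpha<q^{-w}.
\end{equation}
Then for the annulus $\An_r$ there are infinitely many $n$ with
\[
d_n(\sigma)\gg \frac{n^{\frac1{18}-\frac1{6w}}}{(\log n)^2}.
\]
\end{thm}

The numbers $\alpha$ that satisfy the hypothesis for every $w$ form a residual set. One of them gives $r=\sin\big(\pi\sum_{j\ge1}10^{-j!}\big)$. For these annuli $d_n(\sigma)>n^{1/18-\epsilon}$ infinitely often, for each $\epsilon>0$. So the exponent $1/3$ in the upper bound of \cite{RWY} cannot be replaced by any number below $1/18$, even for real-analytic boundaries.

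The disk, which \cite{RWY} proposed as a candidate for unbounded gaps, is not covered by our results. Nor do we determine the optimal exponent for smooth domains.

\subsection{The method}
Write $\lambda=\kappa^2$. A single mode may move far when the Robin parameter is switched on, but it then overtakes other modes, and reordering the spectrum can erase the effect. We therefore look for an energy that is crossed by many modes, and just below which there are few Neumann eigenvalues.

In $\CC$ and $\EE$, a straight side is a stable periodic orbit. It carries the bouncing ball modes of Keller and Rubinow \cite{KR}, and we show that the one with $m$ transversal nodes moves by at least a constant times $(\kappa/(m+1))^{1/2}$. Since the orbit is resonant, these modes form clusters, which take the place of the multiplicities of the hemisphere. The domain $\CC$ is chosen so that the twist of the orbit vanishes, which enlarges the clusters.

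In the annulus we use the modes that graze the inner circle. They move by about $\kappa^{1/3}$, and they cluster because the phase of $\Ai'-i\Bi'$ has an inflection point.

To control the remaining eigenvalues we pass to a lattice point problem, as was done for the disk in \cite{KF,CdV} and for annuli in \cite{GMWW,GJWY}. The arithmetic of $\alpha$ already plays a role in \cite{GMWW}. The remainders in those papers exceed $\kappa^{1/2}$, whereas our windows contain about $\kappa^{1/3}$ eigenvalues. We get to this scale by averaging over the clusters, whose frequencies form an arithmetic progression. This requires a version of the theorems of Huxley \cite{Hux} and Vaughan--Velani \cite{VV} on rational points near curves, with denominators in a short interval and uniform in the curvature (Proposition~\ref{prop:lattice}). Its proof uses a covering by boxes, as in \cite{Elkies,SST}, and the height function argument of Eskin, Margulis and Mozes \cite{EMM}.

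\section{Crossings and gaps}

Let $N_\sigma(E)=\#\{n\ge0:\lambda_n^\sigma\le E\}$. Given $b:\partial\Omega\to[0,1]$, consider the \emph{auxiliary problem} with boundary condition $\partial u/\partial n+\tau bu=0$. Suppose that its eigenvalues, with multiplicity, are listed as nondecreasing functions $\Lambda_\iota(\tau)$ of $\tau\ge 0$. We say that the branch $\iota$ \emph{crosses} $E$ if $\Lambda_\iota(0)\le E<\Lambda_\iota(\sigma)$.

\begin{lem}\label{lem:cross}
Let $K\ge2$.
\begin{enumerate}
\item Suppose that at least $K$ branches cross $E$, and that $(E-L,E]$ contains at most $K/2$ Neumann eigenvalues. Then $d_n(\sigma)>L$ whenever $N_0(E-L)-K/2\le n<N_0(E-L)$.
\item Suppose that every point of $[E,E+W]$ is crossed by at least $K$ branches, and that this interval contains at most $M$ Neumann eigenvalues, where $M\ge K$. Then $d_n(\sigma)>KW/(3M)$ for some $n$ with $N_0(E)-1\le n<N_0(E+W)$.
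\end{enumerate}
\end{lem}

\begin{proof}
Since $b\le1$, the min-max principle gives
\[
N_\sigma(E)\le\#\{\iota:\Lambda_\iota(\sigma)\le E\}\le N_0(E)-K.
\]
The indices in (1) therefore satisfy $n\ge N_0(E)-K\ge N_\sigma(E)$. Hence $\lambda_n^\sigma>E$, while $\lambda_n^0\le E-L$. For (2), cut $(E,E+W]$ into $\lceil 2M/K\rceil$ equal parts and apply (1) to the one with fewest eigenvalues.
\end{proof}

\section{Lattice points near a progression of dilates}\label{sec:lattice}

Let $f$ be a $C^2$ function on an interval $I$, with $|f''|\asymp\beta$. For $\theta\in\R^2$ and $0<\delta\le1$, put
\[
R(t)=\#\{(m,k)\in\Z^2+\theta:\ m/t\in I,\ |tf(m/t)-k|\le\delta\}.
\]
For a single $t\asymp Q$, the second derivative test of Branton and Sargos \cite{BS} (see also \cite{HS}), applied to $m\mapsto tf(m/t)$, states that
\begin{equation}\label{eq:BS}
R(t)\ll \delta Q|I|+|I|Q^{2/3}\beta^{1/3}+(\delta Q/\beta)^{1/2}+1 .
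\end{equation}
We shall gain by averaging. By a \emph{progression} we mean an arithmetic progression of $J$ real numbers in $[Q,3Q]$, with difference $\asymp1$. The average of $R(t)$ over it is denoted by $\langle R\rangle$.

\begin{prop}\label{prop:lattice}
Assume that $|I|\ll\min(1,1/\beta)$ and $2\max(\beta,1/\beta)\le\min(J,\delta Q)$. Then for every $\epsilon>0$,
\begin{equation}\label{eq:avg}
\langle R\rangle\ll_\epsilon \delta Q|I|+Q^\epsilon(\delta Q)^{1/2}\big(1+\beta^{-1/2}\big)\Big(1+\frac1{\delta J}\Big).
\end{equation}
\end{prop}

\subsection{A height function}
Extend $f$ to $\R$, keeping $|f''|\asymp\beta$. For $v,w\in\R^3$ set
\[
\phi_w(x)=w_0+w_1x+w_2f(x),\qquad \chi_v(x)=v_2-f(x)v_0-f'(x)(v_1-xv_0),
\]
so that
\begin{equation}\label{eq:pairing}
w\cdot v=\phi_w(x)v_0+\phi_w'(x)(v_1-xv_0)+w_2\chi_v(x).
\end{equation}
Let $\ell_0=\min(1,1/\beta)$. For $0<\ell\le\ell_0$, define
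\begin{align*}
\|w\|_{x,\ell}&=\beta^{-1/3}\max\big\{\beta\ell|w_2|,\ |\phi_w'(x)|,\ |\phi_w(x)|/\ell\big\},\\
\|v\|^*_{x,\ell}&=\beta^{1/3}\max\big\{\ell|v_0|,\ |v_1-xv_0|,\ |\chi_v(x)|/(\beta\ell)\big\}.
\end{align*}
By \eqref{eq:pairing}, these are the supremum norms in two mutually dual unimodular coordinate systems. Hence
\begin{equation}\label{eq:cross}
\|w\times w'\|^*\le2\|w\|\,\|w'\|,\qquad \|v\times v'\|\le2\|v\|^*\|v'\|^*.
\end{equation}
Let $h_1(x,\ell)$ and $h_2(x,\ell)$ be the maxima of $1/\|w\|_{x,\ell}$ and of $1/\|v\|^*_{x,\ell}$ over nonzero integer vectors, and put $\HH=h_1+h_2$.

The successive minima $\mu_i$ of $\Z^3$ for $\|\cdot\|_{x,\ell}$ satisfy $1/\mu_1=h_1$ and $\mu_1\mu_2\mu_3\asymp1$, and \eqref{eq:cross} gives $1/(\mu_1\mu_2)\le2h_2$. For $s\ge\mu_1$, the ball of radius $s$ contains $O(\prod(1+s/\mu_i))$ lattice points. So for all $s>0$,
\begin{equation}\label{eq:mink}
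\#\{0\ne w\in\Z^3:\|w\|_{x,\ell}\le s\}\ll (s+s^2)\HH(x,\ell)+s^3 .
\end{equation}

\begin{lem}\label{lem:height}
If $I_0$ is an interval of length $\ell_0$, then
\[
\int_{I_0}\HH(x,\ell)\,dx\ll_\epsilon(\ell_0/\ell)^\epsilon\big(\beta^{-1/3}+\beta^{-2/3}\big).
\]
\end{lem}

\begin{proof}
We follow the scheme of \cite[\S5]{EMM}. Fix a nonzero vector, one of the two norms, and a point $x_0$. Let $y_1,y_2,y_3$ be the three signed coordinates of the vector, in the order listed above, as functions of $(x-x_0)/\ell\in[-1,1]$. For both norms,
\[
y_1\text{ is constant},\qquad |y_2'|\asymp|y_1|,\qquad |y_3'|\ll|y_2| .
\]
For an integer $M\ge2$, the norm at $(x,\ell/M)$ is $\max(|y_1|/M,|y_2|,M|y_3|)$. In particular it differs from the norm at $(x_0,\ell)$ by a factor of at most $CM$.

We claim that
\begin{equation}\label{eq:contract}
\frac1\ell\int_{|x-x_0|\le\ell}\frac{dx}{\|w\|_{x,\ell/M}}\ll\frac{\log M}{\|w\|_{x_0,\ell}},
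\end{equation}
and likewise for $\|\cdot\|^*$. Normalize so that $\max|y_i(0)|=1$, and let $c$ be a small constant.
\begin{itemize}
\item If $|y_1|\ge c^2$, then $y_2$ is monotone with $|y_2'|\gg1$, and the integral of $1/\max(|y_1|/M,|y_2|)$ is $O(\log M)$.
\item If $|y_1|<c^2$ and $|y_2(0)|\ge c$, then $|y_2|\ge c/2$ throughout.
\item Otherwise $|y_3(0)|=1$, and $|y_3|\ge1/2$ throughout.
\end{itemize}
This proves \eqref{eq:contract}.

Now let $w$ be a shortest integer vector at $(x_0,\ell)$. Suppose that every integer vector not parallel to $w$ is more than $(CM)^2$ times as long. Then $w$ is still shortest at $(x,\ell/M)$ for $|x-x_0|\le\ell$, and \eqref{eq:contract} bounds the average of $h_1$. In the contrary case, \eqref{eq:cross} gives $h_1^2\ll M^2h_2$ at $(x_0,\ell)$, and so
\[
h_1(x,\ell/M)\ll Mh_1(x_0,\ell)\ll M^2h_2(x_0,\ell)^{1/2}\ll h_2(x_0,\ell)+M^4 .
\]
The same argument applies with $h_1$ and $h_2$ exchanged.

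Take $\ell=\ell_0M^{-i}$, cut $I_0$ into intervals of length $\ell$, and average over $x_0$ in each of them. The mean $\overline\HH(\ell)$ of $\HH(\cdot,\ell)$ over $I_0$ then satisfies
\[
\overline\HH(\ell/M)\le C'(\log M)\,\overline\HH(\ell)+C'M^4 .
\]
Choose $M$ with $C'\log M\le M^\epsilon$ and iterate. This gives $\overline\HH(\ell)\ll_\epsilon(\ell_0/\ell)^\epsilon(1+\overline\HH(\ell_0))$ for these $\ell$, and hence for all $\ell\le\ell_0$.

Finally, looking at the last nonzero coordinate of $w$ and the first nonzero coordinate of $v$, we see that $\|w\|_{x,\ell_0}\ge\beta^{2/3}\ell_0$ and $\|v\|^*_{x,\ell_0}\ge\beta^{1/3}\ell_0$ for nonzero integer vectors. Since $\ell_0\le\beta^{-1/3}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lattice}}
If the progression has difference $\tau$, replace $t$ by $t/\tau$ and $f(x)$ by $\tau f(x/\tau)$. We are then counting points $(t,m,k)$ of a translate of $\Z^3$, with $t\asymp Q$ in an interval of length $J$.

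Put $U=(\delta Q/\beta)^{1/2}$. The hypotheses give $U>1$, $J>1$ and $U/Q\le\ell_0$. After subdividing or enlarging $I$, we may assume that $U/Q\le|I|\le\ell_0$. An enlargement adds at most $\delta U\le(\delta Q/\beta)^{1/2}$ to the first term of \eqref{eq:avg}, which is acceptable. Fix an interval $I_0\supset I$ of length $\ell_0$.

If $v=(t,m,k)$ is counted and $|x-m/t|\le U/Q$, then Taylor's formula gives $|v_1-xv_0|\ll U$ and $|\chi_v(x)|\ll\delta$. So for each $x$ these points lie in a box with sides $\asymp J,U,\delta$ in the coordinates $v_0$, $v_1-xv_0$, $\chi_v(x)$. Majorize the box by a product of three nonnegative functions with compactly supported Fourier transforms, and apply Poisson summation. By \eqref{eq:pairing}, the box contains $O(JU\delta\,\#\WW(x))$ points, where
\[
\WW(x)=\{w\in\Z^3:\ |\phi_w(x)|\le1/J,\ |\phi_w'(x)|\le1/U,\ |w_2|\le1/\delta\}.
\]
Each point is captured for a set of $x\in I$ of measure at least $U/Q$. Therefore
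\begin{equation}\label{eq:dual}
\langle R\rangle\ll\delta Q\int_I\#\WW(x)\,dx .
\end{equation}

The vector $w=0$ gives the first term of \eqref{eq:avg}, and it is the only element of $\WW(x)$ with $w_2=0$. Consider the vectors with $H\le|w_2|<2H$, where $1\le H\le1/\delta$. Put
\[
u=\Big(\frac HJ+\frac1{\delta Q}\Big)^{1/2},\qquad \ell=\frac u{H\sqrt\beta},\qquad s=u\beta^{1/6}.
\]
The hypotheses give $\ell\le\ell_0$. We have $|\phi_w''|\asymp H\beta$. So if $w\in\WW(x_0)$ and $|x-x_0|\le\ell$, then
\[
|\phi_w'(x)|\ll U^{-1}+H\beta\ell\ll u\sqrt\beta,\qquad |\phi_w(x)|\ll J^{-1}+\ell u\sqrt\beta\ll\ell u\sqrt\beta,
\]
and hence $\|w\|_{x,\ell}\ll s$. By \eqref{eq:mink}, the number of such $w$ that lie in $\WW(x_0)$ for some $x_0\in I$ is
\[
\ll\frac1\ell\int_{I_0}\big((s+s^2)\HH(x,\ell)+s^3\big)\,dx .
\]
Each of them lies in $\WW(x)$ only for a set of $x$ of measure $\ll 1/(UH\beta)=\ell/(u\sqrt{\delta Q})$. By Lemma~\ref{lem:height}, their contribution to the integral in \eqref{eq:dual} is
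\[
\ll\frac{Q^\epsilon}{u\sqrt{\delta Q}}\Big((s+s^2)(\beta^{-1/3}+\beta^{-2/3})+s^3\ell_0\Big)\ll\frac{Q^\epsilon}{\sqrt{\delta Q}}(1+\beta^{-1/2})(1+u^2).
\]
Since $u^2\le1+1/(\delta J)$, summing over the $O(\log Q)$ dyadic values of $H$ proves \eqref{eq:avg}. \qed

\subsection{Three types of arcs}

\begin{cor}\label{cor:arcs}
Let $\rho\le1$. We have $\langle R\rangle\ll Q^{1/3}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\rho\gg Q^{-2/3}\log Q$, $|I|\ll\rho$, $\beta=\rho^{-1/2}$, $\delta\asymp Q^{-2/3}+Q^{-1}\rho^{-3/2}$, and $J\gg Q^{5/9}$.
\item[(b)] $\rho\gg Q^{-1/3}$, $|I|\ll\rho$, $\beta=\rho$, $\delta\asymp Q^{-2/3}$, and $J\asymp Q$.
\item[(c)] $\rho\gg Q^{-2/3}$, $|I|\ll\rho\log(2/\rho)$, $\beta=\rho^{-1}(\log(2/\rho))^{-3}$, $\delta\asymp Q^{-2/3}+(Q\rho)^{-1}$, and $J\asymp Q$.
\end{enumerate}
\end{cor}

\begin{proof}
In every case $\delta Q|I|\ll Q^{1/3}$. We use \eqref{eq:BS} for $\rho\le\rho_0$ and \eqref{eq:avg} for $\rho>\rho_0$, with $\rho_0$ as in the table. In the second range the hypotheses of Proposition~\ref{prop:lattice} hold for large $Q$.
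\[
\begin{array}{c|c|c|c}
&\rho_0&\text{other terms of \eqref{eq:BS}}&\text{last term of \eqref{eq:avg}}\\ \hline
\text{(a)}&Q^{-2/5}&\rho^{5/6}Q^{2/3}+Q^{1/6}+\rho^{-1/2}&Q^{3/10+\epsilon}+Q^{5/18+\epsilon}\\
\text{(b)}&Q^{-1/4}&\rho^{4/3}Q^{2/3}+Q^{1/6}\rho^{-1/2}&Q^{7/24+\epsilon}\\
\text{(c)}&Q^{-1/2}&(\rho Q)^{2/3}+Q^{1/6}(\log Q)^{3/2}&Q^{1/4+\epsilon}
\end{array}
\]
Each entry in the last two columns is $O(Q^{1/3})$ in its range.
\end{proof}

\section{The Neumann spectrum in short windows}

\subsection{Separation of variables}\label{sec:sep}
A dilation of the domain only rescales $\sigma$ and the spectrum, so we may put the foci of $\EE$ at $(\pm1,0)$. In the coordinates $x+iy=\sin(\eta+i\xi)$, both $\CC$ and $\EE$ are rectangles $\xi_1<\xi<\xi_2$, $0<\eta<\eta_0$. Writing $\sinh\xi_i=\tan\psi_i$, we have
\[
(\psi_1,\psi_2,\eta_0)=\Big(\frac\pi6,\frac\pi3,\frac\pi6\Big)\ \text{ for }\CC,\qquad (\psi_1,\psi_2,\eta_0)=\Big(0,\frac{\pi p}q,\frac\pi2\Big)\ \text{ for }\EE.
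\]
The metric is $(\cosh^2\xi-\sin^2\eta)(d\xi^2+d\eta^2)$. Put $a_*=\cosh^2\xi_2$.

Take $b=1/\cosh\xi$ on the side $\eta=0$, and $b=0$ elsewhere. The auxiliary problem with eigenvalue $\kappa^2$ separates into
\begin{equation}\label{eq:sep}
\begin{aligned}
X''+\kappa^2(\cosh^2\xi-a)X&=0,& X'(\xi_1)&=X'(\xi_2)=0,\\
Y''+\kappa^2(a-\sin^2\eta)Y&=0,& Y'(0)&=\tau Y(0),\quad Y'(\eta_0)=0 .
\end{aligned}
\end{equation}
For $E=\kappa^2$, let $\nu_k(E)$ and $\mu_m(E,\tau)$ be the values of $Ea$ at which the first and the second problem have a solution with $k$ and $m$ zeros, respectively. The products $XY$ form a basis of $L^2(d\xi\,d\eta)$. So the eigenfunctions with eigenvalue $E$ are spanned by the products with $\nu_k(E)=\mu_m(E,\tau)$.

The derivative $\partial_E(\nu_k-\mu_m)$ is an average of $\cosh^2\xi-\sin^2\eta$, and so lies in $(0,a_*]$. Also $\nu_k-\mu_m$ is nonpositive at $E=0$ and tends to $+\infty$ with $E$. Thus each pair $m,k\ge0$ gives exactly one branch $\Lambda_{m,k}(\tau)$. It increases with $\tau$, and
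\begin{equation}\label{eq:shift}
\Lambda_{m,k}(\sigma)-\Lambda_{m,k}(0)\ge\frac{\mu_m(E,\sigma)-\mu_m(E,0)}{a_*},\qquad E=\Lambda_{m,k}(0).
\end{equation}
The separation constant $a$ lies in $[0,a_*]$, and the associated actions are
\[
A(a)=\frac1\pi\int_{\xi_1}^{\xi_2}(\cosh^2\xi-a)_+^{1/2}d\xi,\qquad B(a)=\frac1\pi\int_0^{\eta_0}(a-\sin^2\eta)_+^{1/2}d\eta .
\]

For $\An_r$, take $b=1$ on the inner circle and $b=0$ on the outer one. With $|x|=e^\xi$, the eigenfunctions are $X(\xi)e^{\pm im\varphi}$, where
\[
X''+\kappa^2(e^{2\xi}-a)X=0,\qquad a=(m/\kappa)^2\le1 .
\]
If $k$ counts the zeros of $X$, then each pair $(m,k)$ gives a branch of multiplicity at most two. It increases strictly with $\tau$, because $X$ does not vanish on the inner circle. We set
\[
A(a)=\frac1\pi\int_{\log r}^0(e^{2\xi}-a)_+^{1/2}d\xi,\qquad B(a)=\sqrt a,
\]
so that $m=\kappa B(a)$ exactly.

\subsection{Bohr--Sommerfeld rules}
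The following estimates are standard. Their derivation is recalled in Appendix~\ref{app}.

\begin{lem}\label{lem:WKB}
Let $V$ be one of the functions $\cosh^2\xi-a$, $a-\sin^2\eta$, $e^{2\xi}-a$ on its interval. Suppose that $u''+\kappa^2Vu=0$ has a solution with exactly $k$ zeros that satisfies the Neumann condition at both ends. Put $\theta=0$ if $V>0$ throughout, and $\theta=1/4$ otherwise. Then for large $\kappa$,
\[
\frac\kappa\pi\int V_+^{1/2}=k+\theta+O(\Theta),
\]
where we may take
\begin{enumerate}
\item $\Theta=\log\kappa$ in all cases;
\item $\Theta=\kappa^{-1}\rho^{-3/2}$, if $|V|+|V'|\gg1$ throughout and $|V|\gg\kappa^{-2/3}\log\kappa$ at both endpoints, where $\rho$ is the least positive value of $V$ at an endpoint;
\item $\Theta=(\kappa\rho)^{-1}$ for the domain $\EE$, if $\rho=|a-1|$ is small and $\rho\gg\kappa^{-2/3}$;
\item $\Theta=\kappa^{-1}$, if $V=a-\sin^2\eta$ and $a\le1/8$.
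\end{enumerate}
\end{lem}

\subsection{The action curves}
Define $f$ by $f(B(a))=A(a)$. In the next lemma, $f''$ is evaluated at $B(a)$.

\begin{lem}\label{lem:curv}
In all three cases $f$ is Lipschitz. Moreover:
\begin{enumerate}
\item For $\CC$ we have $B'\asymp1$, $f(0)=2/(\pi\sqrt3)$ and $f'(0)=-1/3$. On $(0,\frac14)$, $f''$ is positive and $\asymp a$. On $(\frac14,\frac43)$, $|f''|\asymp\min(a-\frac14,\frac43-a)^{-1/2}$. On $(\frac43,4)$, $|f''|\asymp(4-a)^{-1/2}$.
\item For $\EE$ we have $f'(0)=-2p/q$. For small $\rho=|a-1|$ we have $B'\asymp\log(2/\rho)$ and $|f''|\asymp\rho^{-1}(\log(2/\rho))^{-3}$. Away from $a=1$ we have $B'\asymp1$ and $|f''|\asymp(a_*-a)^{-1/2}$.
\item For $\An_r$ we have $|f''|\asymp(r^2-a)^{-1/2}$ on $[0,r^2)$, and $|f''|\asymp(1-a)^{-1/2}$ on $(r^2,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega=-A'/B'$, so that $f'=-\omega$ and $f''=-\omega'/B'$. In the confocal cases,
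\[
-2\pi A'=\int_{\cosh^2\xi>a}\frac{d\xi}{\sqrt{\cosh^2\xi-a}},\qquad 2\pi B'=\int_{\sin^2\eta<a}\frac{d\eta}{\sqrt{a-\sin^2\eta}} .
\]
These formulas give the bounds on $B'$ and show that $\omega$ is bounded.

Let $\mathbf K(a)=\int_0^{\pi/2}(1-a\cos^2\psi)^{-1/2}d\psi$. For $a<\sin^2\eta_0$, the substitutions $\sinh\xi=\tan\psi$ and $\sin\eta=\sqrt a\cos\psi$ give $2\pi B'=\mathbf K(a)$ and
\begin{equation}\label{eq:om1}
\omega=\frac1{\mathbf K(a)}\int_{\psi_1}^{\psi_2}\frac{d\psi}{\sqrt{1-a\cos^2\psi}} .
\end{equation}
This yields the values of $f'(0)$. For $a>\cosh^2\xi_1$, put $z=1/a$ and $\cosh^2\xi=as$. Then
\begin{equation}\label{eq:om2}
\omega=\frac{P(z)}{2S(z)},\quad P=\int_1^{a_*z}\frac{ds}{\sqrt{s(s-1)(s-z)}},\quad S=\int_0^{\eta_0}\frac{d\eta}{\sqrt{1-z\sin^2\eta}} .
\end{equation}

(1) We have $f(0)=(\sinh\xi_2-\sinh\xi_1)/\pi$. For $a\le1/4$, write
\[
1-a\cos^2\psi=(1-a/2)(1-y\cos2\psi),\qquad y=a/(2-a),
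\]
and expand both integrals in \eqref{eq:om1} in powers of $y$. Both intervals are symmetric about $\pi/4$, so the odd powers drop out. Thus
\[
\omega=\frac{\sum_l c_lp_ly^{2l}}{\sum_l c_lq_ly^{2l}},\qquad p_l=\int_{\pi/6}^{\pi/3}\cos^{2l}2\psi\,d\psi,\quad q_l=\int_0^{\pi/2}\cos^{2l}2\psi\,d\psi,
\]
with $c_l>0$. We have $p_{l+1}\le p_l/4$ and $q_{l+1}=\frac{2l+1}{2l+2}q_l\ge q_l/2$, so $p_l/q_l$ is strictly decreasing. The numerator of $d\omega/d(y^2)$ is
\[
\sum_{l>l'}(l-l')c_lc_{l'}(p_lq_{l'}-p_{l'}q_l)\,y^{2(l+l'-1)},
\]
which is negative, including at $y=0$. Hence $-\omega'\asymp a$.

On $(\frac14,\frac43)$, the function $-A'$ increases, with derivative $\asymp(\frac43-a)^{-1/2}$, and $B'$ decreases, with $-B''\asymp(a-\frac14)^{-1/2}$. This gives the second estimate.

On $(\frac43,4)$ we have $z\le3/4$. Differentiating the integrands in \eqref{eq:om2}, and dropping the positive boundary term of $P'$, gives
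\[
\frac{P'}P\ge\frac1{6z}\ge\frac29>\frac2{13}\ge\frac{S'}S .
\]
Also $P$ equals $(4z-1)^{1/2}$ times a smooth positive function. This gives the third estimate.

(2) For $a<1$, \eqref{eq:om1} gives
\[
1-\omega=\frac1{\mathbf K(a)}\int_{\psi_2}^{\pi/2}\frac{d\psi}{\sqrt{1-a\cos^2\psi}} .
\]
The logarithmic derivative in $a$ of the integrand is strictly decreasing in $\psi$. Hence $\omega'>0$ on $[0,1)$.

For $a>1$ we have $2S=2\mathbf K(z)=\int_1^\infty(s(s-1)(s-z))^{-1/2}ds$, and so
\[
1-\omega=\frac1{2\mathbf K(z)}\int_{a_*}^\infty\frac{du}{\sqrt{u(u-1)(zu-1)}} .
\]
Both factors have negative derivative in $z$. That of the integral has size $(a_*-a)^{-1/2}$.

At $a=1$ the integrals in the last two formulas for $1-\omega$ are smooth and positive, while $\mathbf K\asymp\log(2/\rho)$ and $\mathbf K'\asymp1/\rho$. So $|\omega'|\asymp\rho^{-1}(\log(2/\rho))^{-2}$ on either side.

(3) Let
\begin{equation}\label{eq:g}
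g(s)=\frac1\pi\big(\sqrt{1-s^2}-s\arccos s\big),\qquad g''(s)=\frac1{\pi\sqrt{1-s^2}} .
\end{equation}
Then $f(s)=g(s)-rg(s/r)$ for $s<r$, and $f(s)=g(s)$ for $s>r$. The claims follow by differentiating.
\end{proof}

\subsection{The averaged count}

\begin{prop}\label{prop:window}
Let $t$ run over a progression, of length $J\asymp Q$ for $\CC$ and $\EE$, and of length $J\gg Q^{5/9}$ for $\An_r$. For $\CC$, fix $c_0>0$ and disregard the eigenvalues with $a\le c_0Q^{-1/3}$. Then the average number of Neumann eigenvalues $\kappa^2$ with $t\le\kappa\le t+Q^{-2/3}$ is $O(Q^{1/3}(\log Q)^2)$.
\end{prop}

\begin{proof}
Suppose that such an eigenvalue satisfies
\[
(m,k)+\theta=\kappa\,(B(a),A(a))+O(\Theta),
\]
where now $\theta\in\{0,\frac14\}^2$. Since $f$ is Lipschitz,
\begin{equation}\label{eq:near}
\begin{aligned}
(m+\theta_1)/t&=B(a)+O\big((\Theta+Q^{-2/3})/Q\big),\\
tf\big((m+\theta_1)/t\big)&=k+\theta_2+O(\Theta+Q^{-2/3}).
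\end{aligned}
\end{equation}
(We extend $f$ beyond the ends of its interval as a Lipschitz function.) The label $(m,k)$ determines the eigenvalue, up to multiplicity two.

First remove the values of $a$ within $Q^{-2/3}\log Q$ of the following points: $\frac14,\frac43,4$ for $\CC$; $a_*$ for $\EE$; and $r^2,1$ for $\An_r$. For $\EE$, also remove $|a-1|\le Q^{-2/3}$. In each removed range, $B(a)$ lies in an interval of length $O(Q^{-2/3}\log Q)$. By \eqref{eq:near} with $\Theta=\log Q$, there are $O(Q^{1/3}\log Q)$ choices of $m$, and $O(\log Q)$ choices of $k$ for each $m$.

Cut what remains into $O(\log Q)$ intervals, on each of which $\theta$ is constant. By Lemmas~\ref{lem:WKB} and~\ref{lem:curv}, we can do this so that \eqref{eq:near} puts us in one of the cases of Corollary~\ref{cor:arcs}:
\begin{itemize}
\item For $\CC$ and $a\le\frac18$, take $a\asymp\rho$ with $\rho$ dyadic. This is case (b).
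\item For $\EE$ near $a=1$, take $|a-1|\asymp\rho$ with $\rho$ dyadic. This is case (c).
\item Near $\frac14$ from above and $\frac43,4$ from below for $\CC$, near $a_*$ for $\EE$, and near $r^2,1$ from below for $\An_r$, let $\rho$ be the dyadic distance to that point. This is case (a).
\item Elsewhere $|f''|\asymp1$ and $\Theta=1/\kappa$. This is case (a) with $\rho=1$.
\end{itemize}
The first error in \eqref{eq:near} is $O(1/Q)$, too small to affect the bounds on $f''$. So each interval contributes $O(Q^{1/3})$ on average.
\end{proof}

\section{The confocal billiards}

\subsection{Modes along the straight side}
In this section the domain is $\CC$ or $\EE$, and $\kappa_{m,k}^2=\Lambda_{m,k}(0)$. If $k\asymp Q$ and $m\ll Q^{3/7}$, then Lemma~\ref{lem:WKB}(1) shows that $\kappa_{m,k}\asymp Q$ and that $a$ is small. For small $a$, parts (2) and (4) of that lemma give
\begin{equation}\label{eq:beam}
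k=\kappa f\Big(\frac{m+1/4}\kappa\Big)+O\Big(\frac1\kappa\Big),\qquad \kappa=\kappa_{m,k}.
\end{equation}

\begin{lem}\label{lem:shift}
If $\kappa=\kappa_{m,k}$ is large and $m\le\kappa^{1/2}$, then
\[
\Lambda_{m,k}(\sigma)-\Lambda_{m,k}(0)\gg\Big(\frac\kappa{m+1}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $0\le\tau\le\sigma$ and $\mu=\mu_m(\kappa^2,\tau)$. Let $Y$ be the corresponding solution of \eqref{eq:sep}, normalized by $\int Y^2=1$. Then $\partial_\tau\mu=Y(0)^2$. By interlacing, $\mu_m(\kappa^2,0)\le\mu\le\mu_{m+1}(\kappa^2,0)$, so Lemma~\ref{lem:WKB} gives $\mu\asymp\kappa(m+1)$. Put $\eta_1=\sqrt\mu/(2\kappa)$, which is $o(1)$. In view of \eqref{eq:shift}, it suffices to show that $Y(0)^2\gg1/\eta_1$.

The function $G=Y'^2+(\mu-\kappa^2\sin^2\eta)Y^2$ satisfies
\[
G'=-\kappa^2\sin(2\eta)\,Y^2,\qquad G(0)=(\tau^2+\mu)Y(0)^2\le2\mu Y(0)^2 .
\]
On $[0,\eta_1]$ we have $\frac34\mu Y^2\le G\le G(0)$. So the mass of $Y^2$ there is $O(\eta_1Y(0)^2)$.

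Since $\kappa^2\int\sin^2\eta\,Y^2\le\mu$, there is a point $\eta_2\in[\pi/12,\pi/6]$ with $G(\eta_2)\ge-4\mu$. For the same reason the mass beyond $\eta_2$ is $O(\eta_1^2)$. On the remaining interval,
\[
\int_{\eta_1}^{\eta_2}Y^2\le\frac{G(0)-G(\eta_2)}{\kappa^2\eta_1}\ll\eta_1\big(Y(0)^2+1\big).
\]
Adding the three bounds gives $1\ll\eta_1(Y(0)^2+1)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quad}}
Let $Q=c_1\sqrt N$, where $c_1\le1$ is so small that $N_0(5Q^2)\le N$. Then
\[
Q^{2/7}\le T\ll Q^{1/3}/(\log Q)^2 .
\]
By Lemma~\ref{lem:curv}, $f(x)=f(0)-x/3+h(x)$, where $h$ is positive and $h(x)\asymp x^3$ for small $x>0$. Define
\[
t_l=\frac{l+1/4}{3f(0)}=\frac{\pi\sqrt3}6\Big(l+\frac14\Big).
\]
Then \eqref{eq:beam} becomes
\begin{equation}\label{eq:cluster}
t_{3k+m}-\kappa=\frac\kappa{f(0)}\,h\Big(\frac{m+1/4}\kappa\Big)+O\Big(\frac1\kappa\Big),\qquad\kappa=\kappa_{m,k}.
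\end{equation}
Since $h>0$, each cluster lies below the corresponding $t_l$, up to the error term.

We first count the eigenvalues just above $t_l^2$, for $t_l\in[Q,2Q]$. Suppose that $\kappa=\kappa_{m,k}\in[t_l,t_l+Q^{-2/3}]$ and $a\le c_0Q^{-1/3}$. If $c_0$ is small, the right side of \eqref{eq:cluster} lies between $-O(1/Q)$ and $1/2$. As $t_{l+1}-t_l>0.9$, this forces $3k+m\le l$, and hence $\kappa^2\le t_l^2+O(1)$.

Consequently every Neumann eigenvalue in $(t_l^2+T,t_l^2+2T]$ is among those counted in Proposition~\ref{prop:window}. By Markov's inequality, for at least half of the $t_l\in[Q,2Q]$ this interval contains $O(Q^{1/3}(\log Q)^2)$ Neumann eigenvalues. Call these $l$ \emph{good}.

Next we count crossings. Let $K=\lfloor cQ/T^2\rfloor$, with $c$ a small constant. Consider the $K$ pairs $(m,k)$ with $3k+m=l$ and $0\le m<3K$. Since $Q^2\le T^7$, \eqref{eq:cluster} gives
\[
|\Lambda_{m,k}(0)-t_l^2|\ll K^3/Q+1\le c^3T+1 .
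\]
Lemma~\ref{lem:shift} gives $\Lambda_{m,k}(\sigma)-\Lambda_{m,k}(0)\gg T/\sqrt c$. For small enough $c$, all $K$ branches therefore start in $[t_l^2-T,t_l^2+T]$ and cross $t_l^2+2T$.

We have $K\gg Q^{1/3}(\log Q)^4$. So for good $l$, Lemma~\ref{lem:cross}(1) applies with $E=t_l^2+2T$ and $L=T$. It gives $\lfloor K/2\rfloor$ indices with $d_n(\sigma)>T$, namely the largest $n$ with $\lambda_n^0\le t_l^2+T$.

The interval $[t_l^2-T,t_l^2+T]$ contains at least $K$ Neumann eigenvalues, so it contains $\lambda_n^0$ for all these indices. Thus the indices are at most $N$, and different $l$ give different indices. Their total number is $\gg QK\gg N/T^2$. \qed

\subsection{Proof of Theorem~\ref{thm:ell}}
Now $f(x)=f(0)-2px/q+O(x^2)$. Put $t_l=(l+p/(2q))/f(0)$, and let $t_l\in[Q,2Q]$. Consider the pairs with
\[
q\mid m,\qquad 0\le m<cQ^{1/5},\qquad k=l-2pm/q .
\]
By \eqref{eq:beam} and Lemma~\ref{lem:shift},
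\[
\Lambda_{m,k}(0)=t_l^2+O(c^2Q^{2/5}),\qquad \Lambda_{m,k}(\sigma)-\Lambda_{m,k}(0)\gg c^{-1/2}Q^{2/5}.
\]
For small $c$, every point of $[t_l^2+Q^{2/5},t_l^2+2Q^{2/5}]$ is thus crossed by $K\asymp Q^{1/5}$ branches.

The corresponding frequencies lie in $[t_l,t_l+Q^{-3/5}]$. Apply Proposition~\ref{prop:window} to $O(Q^{1/15})$ translates of the progression $(t_l)$. We find an $l$ for which this window contains $O(Q^{2/5}(\log Q)^2)$ Neumann eigenvalues. Lemma~\ref{lem:cross}(2) gives an index $n\ll Q^2$ with $d_n(\sigma)\gg Q^{1/5}/(\log Q)^2$. Taking $Q$ to be a small multiple of $\sqrt N$ completes the proof. \qed

\section{The annulus}

\subsection{The phase of the grazing modes}
Let $H_m=J_m+iY_m$ be the Hankel function. The number $\kappa^2$ is an eigenvalue of the auxiliary problem with angular momentum $m$ precisely when
\[
\Psi_\tau(m,\kappa)=\frac1\pi\Big(\arg H_m'(\kappa)-\arg\big(\kappa H_m'(\kappa r)-\tau H_m(\kappa r)\big)\Big)
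\]
is an integer. We study this phase for $m=r\kappa+O(\kappa^{1/3})$.

At the outer circle, Debye's expansion \cite[\S10.19(ii)]{DLMF} gives
\begin{equation}\label{eq:debye}
\frac1\pi\arg H_m'(\kappa)\equiv\kappa g(m/\kappa)+\frac14+O(1/\kappa)\pmod1,
\end{equation}
with $g$ as in \eqref{eq:g}.

At the inner circle we use the transition expansions \cite[\S10.19(iii), \S10.20]{DLMF}. Put
\[
z=(2/m)^{1/3}(m-\kappa r),\qquad \Phi(z)=\arg\big(\Ai'(z)-i\Bi'(z)\big).
\]
Uniformly for bounded $z$, we have $|H_m(\kappa r)|\asymp\kappa^{-1/3}$, $|H_m'(\kappa r)|\asymp\kappa^{-2/3}$, and
\begin{equation}\label{eq:airy}
\arg H_m'(\kappa r)\equiv\Phi(z)+m^{-2/3}\Phi_1(z)+O(m^{-4/3})\pmod\pi,
\end{equation}
for a smooth function $\Phi_1$.

The Wronskian of the Bessel functions gives
\[
\operatorname{Im}\frac{H_m(x)}{H_m'(x)}=-\frac2{\pi x|H_m'(x)|^2}.
\]
Choose $\Psi_\tau$ to be continuous in $\tau$. It follows that
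\begin{equation}\label{eq:robinphase}
\Psi_0-\Psi_\sigma=\frac1\pi\arg\Big(1-\frac{\sigma H_m(\kappa r)}{\kappa H_m'(\kappa r)}\Big)\gg\kappa^{-2/3}.
\end{equation}

The Airy equation and its Wronskian give
\[
\Phi'(z)=\frac z{\pi\big(\Ai'(z)^2+\Bi'(z)^2\big)} .
\]
This is positive for $z>0$, and tends to zero as $z\to0$ and as $z\to+\infty$. So it has a maximum at some point $z_*>0$, and there
\[
\Phi'(z_*)>0,\qquad\Phi''(z_*)=0 .
\]

\begin{lem}\label{lem:line}
Let $\epsilon\in(0,1)$, and suppose that $\nu=p/q-\alpha$ is positive and sufficiently small in terms of $\epsilon$. Then there are real numbers $Q\asymp\nu^{-3}$, $\gamma\asymp1$ and $\gamma'$ with the following property. For every $\kappa\in[Q,Q+Q^{5/9}]$ there is an interval of length $\asymp\epsilon Q^{1/9}$, at distance $O(Q^{1/3})$ from $r\kappa$, in which all integers $m$ satisfy
\[
\Psi_0(m,\kappa)+\frac{pm}q\equiv\gamma\kappa+\gamma'+O(\epsilon Q^{-2/3})\pmod1 .
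\]
The implied constants depend only on $r$.
\end{lem}

\begin{proof}
Write $m=r\kappa+(r\kappa/2)^{1/3}\zeta$, with $\zeta$ bounded. Then $z=\zeta+\kappa^{-2/3}\Phi_2(\zeta)+O(\kappa^{-4/3})$ for a polynomial $\Phi_2$. Expand $g$ about $r$, where $g'(r)=-\alpha$. From \eqref{eq:debye} and \eqref{eq:airy} we obtain, modulo $1$,
\[
\Psi_0+\frac{pm}q\equiv\Big(g(r)+\frac{rp}q\Big)\kappa+\frac14+F(\zeta,\kappa)+\kappa^{-2/3}\Phi_3(\zeta)+O(1/\kappa).
\]
Here $\Phi_3$ is smooth, and for a constant $C_r$,
\[
F(\zeta,\kappa)=\nu(r\kappa/2)^{1/3}\zeta-\frac{\Phi(\zeta)}\pi+C_r\kappa^{-1/3}\zeta^2 .
\]

Since $\nu$ and $\Phi'(z_*)$ are both positive, the intermediate value theorem gives $Q\asymp\nu^{-3}$ with $\partial_\zeta F(z_*,Q)=0$. For $Q\le\kappa\le Q+Q^{5/9}$ we then have
\[
\partial_\zeta F(z_*,\kappa)\ll Q^{-4/9},\qquad \partial_\zeta^2F(z_*,\kappa)\ll Q^{-1/3},\qquad\partial_\zeta^3F\ll1 .
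\]
Restrict to $|\zeta-z_*|\le\epsilon Q^{-2/9}$, which is an interval of $m$ of length $\asymp\epsilon Q^{1/9}$. Replacing $\zeta$ by $z_*$ then changes $F+\kappa^{-2/3}\Phi_3$ by
\[
\ll\epsilon Q^{-2/3}+Q^{-7/9}+\epsilon^3Q^{-2/3}+Q^{-8/9}\ll\epsilon Q^{-2/3}.
\]

Finally, the function $\kappa\mapsto F(z_*,\kappa)+\kappa^{-2/3}\Phi_3(z_*)$ has first derivative $O(Q^{-1})$ and second derivative $O(Q^{-2})$. On our interval it is therefore affine up to an error $O(Q^{-8/9})$. This proves the lemma, with $\gamma=g(r)+rp/q+O(1/Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ann}}
Take a fraction satisfying \eqref{eq:dioph} with $q$ large, and apply Lemma~\ref{lem:line} with a small fixed $\epsilon$. Since $Q\asymp\nu^{-3}$, we have $q\ll Q^{1/(3w)}$. The interval provided by the lemma thus contains at least $K$ multiples of $q$, where
\[
K\asymp Q^{1/9}/q\gg Q^{\frac19-\frac1{3w}} .
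\]
By \eqref{eq:robinphase}, there is a constant $c_2>0$, independent of $\epsilon$, such that $\Psi_0-\Psi_\sigma\ge c_2Q^{-2/3}$ for these $m$. We may assume that $c_2\le\gamma$.

The numbers $t\in[Q,Q+\frac12Q^{5/9}]$ with $\gamma t+\gamma'\in\Z$ form a progression of length $J\asymp Q^{5/9}$. Take such a $t$, and any $\kappa$ with
\begin{equation}\label{eq:annwindow}
\tfrac13c_2Q^{-2/3}\le\gamma(\kappa-t)\le\tfrac23c_2Q^{-2/3}.
\end{equation}
If $\epsilon$ is small compared with $c_2$, then for each of the $K$ multiples $m$ of $q$, the phase $\Psi_0(m,\kappa)$ exceeds an integer by an amount in $(0,c_2Q^{-2/3})$. Hence $\Psi_\tau(m,\kappa)\in\Z$ for some $0<\tau<\sigma$. As the branches increase strictly, one with angular momentum $m$ crosses $\kappa^2$. So at least $K$ branches cross $\kappa^2$.

The range \eqref{eq:annwindow} lies in $[t,t+Q^{-2/3}]$, and corresponds to an interval of energies of length $W\asymp Q^{1/3}$. By Proposition~\ref{prop:window}, for some $t$ this interval contains $O(Q^{1/3}(\log Q)^2)$ Neumann eigenvalues. Lemma~\ref{lem:cross}(2) and Weyl's law now give an index $n\asymp Q^2$ with
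\[
d_n(\sigma)\gg\frac K{(\log Q)^2}\gg\frac{n^{\frac1{18}-\frac1{6w}}}{(\log n)^2}.
\]
Since $Q\to\infty$ with $q$, there are infinitely many such $n$. \qed

\appendix
\section{Proof of Lemma~\ref{lem:WKB}}\label{app}

Each $V$ is monotone, and we orient the interval so that it increases. Where $V>0$, write
\[
u=\mathcal R\cos\vartheta,\qquad u'=-\mathcal R\kappa\sqrt V\sin\vartheta,
\]
choosing the branch of $\vartheta$ for which the successive zeros of $u$ occur at $\vartheta=\pi/2,3\pi/2,\dots$. Then
\begin{equation}\label{eq:prufer}
\vartheta'=\kappa\sqrt V-\frac{V'}{4V}\sin2\vartheta,
\end{equation}
and the Neumann condition at the right endpoint says that $\vartheta=k\pi$ there.

For (1), integrate \eqref{eq:prufer} over $\{V\ge\kappa^{-2}\}$, where the last term contributes $O(\log\kappa)$. On the rest of the interval $u$ has $O(1)$ zeros, by Sturm's comparison theorem.

For the finer estimates, multiply the last term of \eqref{eq:prufer} by
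\[
1=\frac1{\kappa\sqrt V}\Big(\vartheta'+\frac{V'}{4V}\sin2\vartheta\Big)
\]
and integrate by parts. On any interval where $V>0$, the increment of $\vartheta$ is then
\begin{equation}\label{eq:LG}
\kappa\int\sqrt V+O\Big(\frac1\kappa\max\frac{|V'|}{V^{3/2}}+\frac1\kappa\int\Big(\frac{|V''|}{V^{3/2}}+\frac{V'^2}{V^{5/2}}\Big)\Big).
\end{equation}
If $V>0$ throughout, then $\vartheta=0$ at the left endpoint, and \eqref{eq:LG} gives (2) and (3).

Suppose that $V$ has a zero and that we are in case (2). Define $\zeta$ by $\zeta\zeta'^2=V$, with $\zeta=0$ at the zero and $\zeta'>0$. It is smooth, with $\zeta'\asymp1$. By \cite[Ch.~11, Theorem~3.1]{Olver} there are two solutions
\[
\zeta'^{-1/2}\Ai(-\kappa^{2/3}\zeta),\qquad\zeta'^{-1/2}\Bi(-\kappa^{2/3}\zeta),
\]
up to errors which, together with their derivatives, are $O(1/\kappa)$ relative to the corresponding Airy envelopes.

The condition at the left endpoint selects the first solution plus a multiple of the second. The multiple is $O(\exp(-c\kappa|V|^{3/2}))=O(1/\kappa)$, where $V$ is evaluated at that endpoint. The asymptotics of $\Ai$ and $\Ai'$ on the negative axis then give, at the right endpoint,
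\begin{equation}\label{eq:turn}
\vartheta=\kappa\int V_+^{1/2}-\frac\pi4+O(\kappa^{-1}V^{-3/2}).
\end{equation}
This proves (2).

In the remaining case of (3), we have $V=\sinh^2x-\rho$ or $V=\sin^2x-\rho$, with $x=\xi$ or $x=\pi/2-\eta$. On $[0,2\sqrt\rho]$ substitute $x=\sqrt\rho\,s$. This gives an equation with a uniformly simple turning point and large parameter $\kappa\rho$. So \eqref{eq:turn} holds at $x=2\sqrt\rho$ with error $O(1/(\kappa\rho))$. Beyond that point $V\asymp x^2$, and \eqref{eq:LG} adds an error of the same size.

For (4), we use the Bohr--Sommerfeld rule for a nondegenerate analytic well, which holds uniformly down to the ground state \cite{HR,HSj}. Applied to $-\kappa^{-2}d^2/d\eta^2+\sin^2\eta$ on $\R/\pi\Z$, it states that the $j$-th eigenvalue $a$ (counting from $j=0$) satisfies
\[
4\int_0^{\pi/2}(a-\sin^2\eta)_+^{1/2}d\eta=\frac{2\pi}\kappa\Big(j+\frac12\Big)+O(\kappa^{-2}),
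\]
uniformly for $a\le1/5$. The Neumann condition at $0$ selects $j=2k$. Since the eigenfunctions decay exponentially outside the well, moving the other Neumann condition from $\pi/2$ to $\pi/6$ changes these eigenvalues by $O(e^{-c\kappa})$. \qed

\end{document}
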